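\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmu}{Universality Theorem}
\newtheorem*{thma}{Non-rigidity Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}

\title[Universality and Non-rigidity: Short Proofs]{Short Proofs of Universality and Non-rigidity in the Golden-Mean Semi-Siegel H\'enon Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang showed that the renormalizations of a strongly dissipative golden-mean semi-Siegel H\'enon map approach a universal two-dimensional form, and deduced that the boundary of its Siegel disk is non-rigid. We give short proofs of both results, neither depending on the other. Non-rigidity, with Yang's H\"older bound and without assuming constant Jacobian, comes from a first-order computation along one orbit. We also show that the universality formula does not extend to all commuting pairs with non-constant Jacobian, as was originally stated.
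\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\theta=(\sqrt5-1)/2$ and $\mu=e^{2\pi i\theta}$. For $0<|\nu|<1$, there is one {\it complex quadratic H\'enon map}
\[
H_\nu(x,y)=(x^2+c_\nu-\mu\nu y,\;x)
\]
that has a fixed point with multipliers $\mu$ and $\nu$. Its Jacobian is the constant $\mu\nu$, and as $\nu\to0$ it degenerates to the golden-mean Siegel polynomial $f_*(x)=x^2+c_0$. The fixed point is linearizable, or {\it semi-Siegel}. It lies in a maximal invariant analytic disk $\mathcal D_\nu$, the {\it Siegel disk}, on which $H_\nu$ is conjugate to a rotation. The basic result about its boundary is the following \cite{GaRYa}.

\begin{thm}[Gaidashev, Radu, Yampolsky]\label{circle}
There is $\epsilon>0$ such that for $0<|\nu|<\epsilon$, the set $\partial\mathcal D_\nu$ is a topological circle on which $H_\nu$ is topologically conjugate to the rotation by $\theta$.
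\end{thm}

The proof uses the renormalization theory of Gaidashev and Yampolsky \cite{GaYa}, in which suitably rescaled pairs of iterates of $H_\nu$ converge to a one-dimensional fixed point. Yang \cite{Y1} put these pairs $(A_n,B_n)$ in H\'enon-like form. Following the work of de Carvalho, Lyubich and Martens on period doubling \cite{dCLM}, he then obtained two theorems. In the first, $q_0=q_1=1,\ q_2=2,\dots$ are the Fibonacci numbers, and the other terms are defined in Section \ref{sec:renormalization}.

\begin{thmu}
Let $(A_n,B_n)$ be the $n$th renormalization of $H_\nu$, where $0<|\nu|<\epsilon$, or of any commuting pair with constant non-zero Jacobians in the stable manifold of the fixed point. Let $b$ be the average Jacobian. Then for some $\rho<1$,
\[
B_n(x,y)=\begin{bmatrix}\xi_n(x)+b^{q_{2n}}\,\alpha(x)\,y\,(1+O(\rho^n))\\ x\end{bmatrix}.
\]
The function $\alpha$ is universal. It is bounded away from $0$ and $\infty$, and has bounded derivative and distortion.
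\end{thmu}

\begin{thma}
If $0<|\nu_1|,|\nu_2|<\epsilon$ and $|\nu_1|\ne|\nu_2|$, then no conjugacy between $H_{\nu_1}|_{\partial\mathcal D_{\nu_1}}$ and $H_{\nu_2}|_{\partial\mathcal D_{\nu_2}}$ is bi-Lipschitz. In particular, the two maps are not $C^1$ conjugate on these boundaries.
\end{thma}

This contrasts with McMullen's $C^{1+\alpha}$ rigidity in one variable \cite{Mc}. In \cite{Y1}, non-rigidity is the end of a chain: a sharp equidistribution estimate on dynamical partitions, a distortion lemma, universality for $B_n$, universality for $A_n$, and a two-sided estimate on the tilt of the changes of coordinates. Our proof uses none of these. It rests on the fact that $A_n$, composed with the next change of coordinates, is a triangular map, so that it contracts vertical lines by its own Jacobian. This gives the H\"older bound of \cite[Theorem 8.2]{Y1} for general pairs (Theorem \ref{holder}). For H\'enon maps it also gives
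\begin{equation}\label{eq:lip}
\lim_{m\to\infty}\Lip\big(H_\nu^{-m}|_{\partial\mathcal D_\nu}\big)^{1/m}=\frac1{|\nu|},
\end{equation}
where $\Lip$ is the Lipschitz constant. Formula \eqref{eq:lip} applies to every conjugacy of the boundaries, whereas the H\"older bound concerns the one that matches the renormalization structures. Universality is proved separately, by comparing two products term by term.

In one respect our statement is narrower than Yang's. In \cite[Theorem 7.3]{Y1}, the universality formula is asserted for non-constant Jacobians as well, with an additional bounded factor $e^{c_n}$. In that generality it is false: Section \ref{sec:winding} gives a counterexample whose Jacobian winds around $0$. For general pairs we prove the formula with $b^{q_{2n}}$ replaced by the Jacobian of the return map, which has modulus $|b|^{q_{2n}}e^{o(q_{2n})}$ (Theorem \ref{universality}). We neither prove nor disprove the sharper formula for non-constant Jacobians without winding.

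From \cite{Y1} we take only the framework in which the theorems are stated: the renormalization operator, and the results of \cite{GaYa, GaRYa} transcribed for it. These are recalled in Section \ref{sec:renormalization}. The use of the chain rule for universality, the choice of test points and scales for non-rigidity, and the use of renormalization to bound the growth of derivatives go back to \cite{dCLM}. The constant-Jacobian statement, the triangular form and the term ``cap'' appear in \cite{Y2}, where the estimates on the triangular map are derived from universality. Numbered references to \cite{Y1} are to its arXiv version.

\section{Renormalization of Commuting Pairs}\label{sec:renormalization}

\subsection*{The renormalization sequence}
The one-dimensional fixed point of \cite{GaYa} is a pair $(\eta_*,\xi_*)$ of holomorphic maps on topological disks $Z,W\ni0$. They commute near $0$, and $\xi_*(0)=1$, $\xi_*'(0)=0$, $\xi_*''(0)\neq0$. The number $\lambda:=\eta_*(1)$ satisfies $0<|\lambda|<1$, and
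\begin{equation}\label{eq:fixed}
\eta_*\circ\xi_*\circ\eta_*(\lambda x)=\lambda\eta_*(x),\qquad \eta_*\circ\xi_*(\lambda x)=\lambda\xi_*(x).
\end{equation}

A two-dimensional pair $\Sigma=(A,B)$ consists of holomorphic maps on products of disks $\Omega=Z\times U$ and $\Gamma=W\times V$ containing the origin. The renormalizations $(A_n,B_n)$ of a commuting pair $\Sigma=(A_0,B_0)$ have the form
\[
A_n(x,y)=(a_n(x,y),\,*\,),\qquad B_n(x,y)=(b_n(x,y),\,x),
\]
and we put $\xi_n(x):=b_n(x,0)$. They are defined by
\begin{equation}\label{eq:ren}
\Phi_n\circ A_{n+1}=B_n\circ A_n^2\circ\Phi_n,\qquad \Phi_n\circ B_{n+1}=B_n\circ A_n\circ\Phi_n,
\end{equation}
where
\[
\Phi_n^{-1}(x,y)=\lambda_n^{-1}\,(a_n(x,y),\,y)+e_n .
\]
The constants $\lambda_n\in\mathbb C\setminus\{0\}$ and $e_n\in\mathbb C^2$ normalize the new pair; the rule for choosing them will not matter. Thus $\Phi_n$ and $P_n:=A_n\circ\Phi_n$ are both triangular:
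\begin{equation}\label{eq:triangular}
\Phi_n(x,y)=(\,*\,,\ \lambda_ny+\text{const}),\qquad P_n(x,y)=(\lambda_nx+\text{const},\ *\,).
\end{equation}

We write $\Sigma\in W^s$ if $\Sigma$ is a commuting pair in the stable manifold of the fixed point. This means that all renormalizations are defined, and that at a geometric rate $\lambda_n\to\lambda$, $e_n\to0$ and
\[
A_n\to\big(\eta_*(x),\,\lambda^{-1}\eta_*(\lambda x)\big),\quad B_n\to(\xi_*(x),x),\quad \Phi_n\to\Phi_*:=(g(x),\lambda y),
\]
where $g(x):=\eta_*^{-1}(\lambda x)$.

We make explicit the conventions on domains that underlie \eqref{eq:ren}. Each $\Phi_n$ maps a fixed bounded product of disks $\Delta$ univalently into $\Omega$, and $\Delta$ contains $\Omega$, $\Gamma$, $A_{n+1}(\Omega)$ and $B_{n+1}(\Gamma)$. Renormalization improves domains of analyticity. Accordingly, the maps and their convergence extend to fixed neighborhoods of the closures of their domains, and the inclusions needed to form the compositions are compact, uniformly in $n$. Throughout, $\rho<1$ denotes a constant that may increase from line to line.

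Define the {\it microscope maps} $\Phi_k^n:=\Phi_k\circ\dots\circ\Phi_{n-1}$ for $k\le n$, with $\Phi_n^n=\mathrm{Id}$. Define words in the letters $A$ and $B$ by
\[
(pA_0,pB_0):=(A,B),\qquad (pA_{n+1},pB_{n+1}):=(pB_n\circ pA_n^2,\ pB_n\circ pA_n).
\]
The words $pA_n$ and $pB_n$ have lengths $q_{2n+1}$ and $q_{2n}$. By \eqref{eq:ren} and induction,
\begin{equation}\label{eq:conj}
\Phi_0^n\circ A_n=pA_n\circ\Phi_0^n\ \text{ on }\Omega,\qquad \Phi_0^n\circ B_n=pB_n\circ\Phi_0^n\ \text{ on }\Gamma.
\end{equation}
The {\it pieces of level $n$} are the images of $\Phi_0^n(\Omega)$ and $\Phi_0^n(\Gamma)$ under the proper initial subwords of $pA_n$ and $pB_n$ respectively.

\subsection*{The renormalization arc}
Let $T$ act by $t\mapsto t-\theta$ on $J=[0,1]$, and by $t\mapsto t+1$ on $I=[-\theta,0]$. When the ends of $I\cup J$ are glued, $T$ is an irrational rotation. Let $I_n$ and $J_n$ be the images of $I$ and $J$ under the dilation by $\theta^{2n}$ centered at $1$. Label $J$ by $A$ and $I$ by $B$. Then the first return to $I_n\cup J_n$ has itinerary $pA_n$ on $J_n$ and $pB_n$ on $I_n$, and the images of these two intervals before their return tile $I\cup J$.

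The following results are from \cite[\S4]{GaRYa}. For the present normalization, see \cite[\S3 and \S6]{Y1}.

\begin{thm}\label{background}
\begin{enumerate}[label=(\roman*)]
\item For $\Sigma\in W^s$, there is a homeomorphism $h$ from $I\cup J$ onto an arc $\gamma_\Sigma$ that conjugates $T|_J$ to $A$ and $T|_I$ to $B$, with $h(J_n)\subset\Phi_0^n(\Omega)$ and $h(I_n)\subset\Phi_0^n(\Gamma)$. The diameters of the pieces of level $n$ tend to $0$, locally uniformly in $\Sigma$.
\item For $0<|\nu|<\epsilon$, the pair $(H_\nu^2,H_\nu)$ lies in $W^s$ after a linear rescaling, which we suppress. Its arc is contained in $\partial\mathcal D_\nu$.
\item The pairs $(F^2,F)$ with $F(x,y)=(x^2+c,x)$ cross the stable manifold, which has codimension one, transversally at $c=c_0$.
\end{enumerate}
\end{thm}

Part (iii) is used only in Section \ref{sec:winding}. Call $\Sigma\in W^s$ {\it non-degenerate} if $0<|\Jac A|<1$ on $h(J)$ and $0<|\Jac B|<1$ on $h(I)$. The pairs considered in \cite[\S7--8]{Y1} are of this kind. Let $\tau$ be a continuous branch of $\log\Jac A\circ h$ on $J$, and of $\log\Jac B\circ h$ on $I$. The {\it average Jacobian} is
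\[
b:=\exp\Big(\frac1{1+\theta}\int_{-\theta}^1\tau(t)\,dt\Big),\qquad 0<|b|<1 .
\]
Uniformly on $\Phi_0^n(\Omega)$ and $\Phi_0^n(\Gamma)$ respectively, we have
\begin{equation}\label{eq:weyl}
|\Jac pA_n|=|b|^{q_{2n+1}}e^{o(q_{2n+1})},\qquad |\Jac pB_n|=|b|^{q_{2n}}e^{o(q_{2n})}.
\end{equation}
Indeed, on $h(J_n)$ and $h(I_n)$ the logarithms of the left sides are Birkhoff sums of the piecewise continuous function $\operatorname{Re}\tau$, so Weyl's equidistribution theorem applies. Moving off the arc changes each term by $o(1)$, because the pieces shrink.

\section{The Microscope Maps}\label{sec:microscope}

Fix $\Sigma\in W^s$. The maps $\Phi_n$ and $\Phi_*$ send $\Delta$ into one compact subset of $\Delta$. By the Schwarz lemma, they contract its Kobayashi metric by a uniform factor. On compact sets this metric is comparable to the Euclidean one. Replacing the factors of $\Phi_k^n$ by $\Phi_*$ one at a time for the second estimate, we get
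\begin{equation}\label{eq:contraction}
\diam\Phi_k^n(\Delta)=O(\rho^{n-k}),\qquad \Phi_k^n=\Phi_*^{\circ(n-k)}+O(\rho^k).
\end{equation}
In the limit, the second equation of \eqref{eq:ren} gives $g(\xi_*(x))=\xi_*(\lambda x)$. Comparing the terms of order $0$ and $2$ at the origin yields
\begin{equation}\label{eq:multiplier}
g(1)=1,\qquad g'(1)=\lambda^2 .
\end{equation}
Hence the nested sets $\Phi_k^n(\Delta)$ shrink, as $n\to\infty$, to a point $v_k=(1,0)+O(\rho^k)$, called the $k$th {\it cap}. We have $\Phi_k(v_{k+1})=v_k$, and $v:=v_0=h(1)$.

The product
\[
w(x):=\prod_{m\ge0}\lambda^{-2}g'(g^{\circ m}(x))
\]
converges geometrically to a holomorphic function without zeros. It is the derivative of the linearizing map of $g$ at $1$.

\begin{lem}\label{ratio}
For $z=(x,y)$ and $z'=(x',y')$ in $\Delta$,
\[
\frac{\Jac\Phi_0^n(z)}{\Jac\Phi_0^n(z')}=\frac{w(x)}{w(x')}\,(1+O(\rho^n)).
\]
\end{lem}

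\begin{proof}
The left side is the product over $0\le k<n$ of the factors
\[
\frac{\Jac\Phi_k(\Phi_{k+1}^n z)}{\Jac\Phi_k(\Phi_{k+1}^n z')}.
\]
Compare each with the factor obtained by replacing every $\Phi_j$ by $\Phi_*$. By \eqref{eq:contraction}, both are $1+O(\rho^{n-k})$, and their quotient is also $1+O(\rho^k)$. Use the first bound for $k\le n/2$ and the second for $k>n/2$. The two products then agree up to a factor $1+O(\rho^{n/2})$. The product for $\Phi_*$ is a partial product of $w(x)/w(x')$.
\end{proof}

\section{Universality}\label{sec:universality}

Set
\[
\alpha(x):=-\frac{w(x)}{w(\xi_*(x))}.
\]
This function depends only on the fixed point, and is holomorphic without zeros near $\overline W$. It therefore has all the properties listed in the Universality Theorem, which is the last assertion of the next result.

\begin{thm}[Universality]\label{universality}
For every $\Sigma\in W^s$, uniformly on $\Gamma$,
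\begin{equation}\label{eq:universal}
\partial_yb_n(x,y)=\Jac pB_n(\Phi_0^n(x,y))\;\alpha(x)\,(1+O(\rho^n)).
\end{equation}
If $\Jac A$ and $\Jac B$ are non-zero constants, then
\[
b_n(x,y)=\xi_n(x)+b^{q_{2n}}\alpha(x)\,y\,(1+O(\rho^n)).
\]
\end{thm}

\begin{proof}
Taking Jacobians in \eqref{eq:conj} gives
\[
-\partial_yb_n(z)=\Jac B_n(z)=\Jac pB_n(\Phi_0^nz)\,\frac{\Jac\Phi_0^n(z)}{\Jac\Phi_0^n(B_nz)} .
\]
Since $b_n(x,y)=\xi_*(x)+O(\rho^n)$, Lemma \ref{ratio} yields \eqref{eq:universal}.

For constant Jacobians, $\log b=\theta\log\Jac A+(1-\theta)\log\Jac B$. Among the $q_{2n}$ letters of $pB_n$, the letter $A$ occurs $q_{2n-1}=\theta q_{2n}+O(\theta^{2n})$ times. Hence $\Jac pB_n=b^{q_{2n}}(1+O(\theta^{2n}))$. Now integrate \eqref{eq:universal} from $0$ to $y$ along a path of length $O(|y|)$.
\end{proof}

\section{Non-rigidity}\label{sec:nonrigidity}

Near a cap, the microscope maps turn a unit box into one of height $r$ and width about $r^2$. The map $P_k$ roughly preserves the width, and multiplies the height by its Jacobian. The next proposition makes this precise. We use the maximum norm on $\mathbb C^2$ in its proof.

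\begin{prop}\label{pair}
Let $\Sigma\in W^s$ be non-degenerate, and fix $0<\beta\le|b|$. For large $k$, put $N:=q_{2k+1}$, let $n$ be the least integer with $|\lambda|^n\le\beta^N$, and set
\[
v':=pA_n(v),\qquad d_k:=|pA_k(v')-pA_k(v)| .
\]
Then $|v'-v|\asymp\beta^N$ and $d_k\le(\beta|b|)^Ne^{o(N)}$. If $\beta<|b|$, then also $d_k\ge(\beta|b|)^Ne^{o(N)}$.
\end{prop}

\begin{proof}
Note that $n\asymp N$ and $k=O(\log N)$. Thus $n$ and $e^{O(k)}$ are both of the form $e^{o(N)}$.

\smallskip\noindent{\it Step 1: the height.}
For $0\le j\le n$, let
\[
\delta_j=(x_j,y_j):=\Phi_j^n(A_nv_n)-v_j,
\]
so that $\delta_0=v'-v$. By \eqref{eq:triangular} and Taylor's formula for $\Phi_j$ at $v_{j+1}$,
\begin{equation}\label{eq:recursion}
x_j=\sigma_jx_{j+1}+t_jy_{j+1}+O(|\delta_{j+1}|^2),\qquad y_j=\lambda_jy_{j+1}.
\end{equation}
Here $\sigma_j=\lambda^2+O(\rho^j)$ by \eqref{eq:multiplier}, and $t_j=O(\rho^j)$. Since $|\delta_{j+1}|=O(\rho^{n-j})$ by \eqref{eq:contraction}, it follows that
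\[
|\delta_j|\le|\lambda|\,\big(1+O(\rho^j+\rho^{n-j})\big)\,|\delta_{j+1}| .
\]
The product of the middle factors is bounded, so $|\delta_j|=O(|\lambda|^{n-j})$.

On the other hand, $y_n\to\eta_*(\lambda)/\lambda$. Commutation gives $\xi_*(\eta_*(0))=\lambda\ne1$, so $\eta_*(0)\neq0$, and \eqref{eq:fixed} gives $\eta_*(\lambda)=\lambda\eta_*(0)$. Thus $y_n$ stays away from $0$, and
\begin{equation}\label{eq:height}
|\delta_j|\asymp|y_j|\asymp|\lambda|^{n-j}.
\end{equation}
For $j=0$, this is the first claim.

\smallskip\noindent{\it Step 2: the width.}
Let $m_j:=|\Jac P_j(v_{j+1})|$. We have $\Phi_0^j\circ P_j=pA_j\circ\Phi_0^{j+1}$ and $|\Jac\Phi_0^j|=e^{O(j)}$. Hence \eqref{eq:weyl} and $|b|<1$ give
\begin{equation}\label{eq:m}
m_k=|b|^Ne^{o(N)},\qquad m:=\sup_{j\ge k}m_j=|b|^Ne^{o(N)}.
\end{equation}
Because $P_j$ is triangular,
\begin{equation}\label{eq:vertical}
|\partial_yP_j(v_{j+1})|=m_j/|\lambda_j| .
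\end{equation}
Now $A_{j+1}=(\Phi_j^{-1}\circ B_j\circ A_j)\circ P_j$, and the map in parentheses has bounded derivative. So $\partial_ya_{j+1}(v_{j+1})=O(m_j)$. The function $a_{j+1}\circ\Phi_{j+1}$ does not depend on $y$, and differentiating it at $v_{j+2}$ gives
\[
t_{j+1}\,\partial_xa_{j+1}(v_{j+1})+\lambda_{j+1}\,\partial_ya_{j+1}(v_{j+1})=0 .
\]
Since $\partial_xa_{j+1}(v_{j+1})\to\eta_*'(1)=\lambda/g'(1)\ne0$, we conclude that $t_j=O(m)$ for all $j>k$.

Put $r:=|\lambda|^{n-k}=\beta^Ne^{o(N)}$. Iterating \eqref{eq:recursion} and using \eqref{eq:height}, we obtain
\[
|x_{k+1}|\le C\sum_{j=k+1}^{n}|\lambda|^{2(j-k)}\big(m|\lambda|^{n-j}+|\lambda|^{2(n-j)}\big)=O(mr+nr^2).
\]

\smallskip\noindent{\it Step 3: applying $P_k$.}
Let $L:=DP_k(v_{k+1})$, and let
\[
E:=P_k(v_{k+1}+\delta_{k+1})-P_k(v_{k+1})=L\delta_{k+1}+O(r^2).
\]
The maps $\Phi_j$ are uniformly bi-Lipschitz on $\Omega$, so $d_k=|E|\,e^{O(k)}$. By \eqref{eq:vertical} and Step 2,
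\[
|E|=O(|x_{k+1}|+m_kr+r^2)=O(mr+nr^2).
\]
Since $\beta\le|b|$, the upper bound follows from \eqref{eq:m}. Finally, $L$ has bounded norm and $|\det L|=m_k$, so $|L\delta_{k+1}|\ge c\,m_kr$ for some $c>0$. If $\beta<|b|$, then $r=o(m_k)$, and the lower bound follows.
\end{proof}

\begin{thm}[H\"older bound]\label{holder}
Let $\Sigma,\tilde\Sigma\in W^s$ be non-degenerate, with average Jacobians satisfying $|\tilde b|<|b|$. If a homeomorphism $f:\gamma_{\tilde\Sigma}\to\gamma_\Sigma$ conjugates the two actions and is H\"older with exponent $\kappa$, then
\[
\kappa\le\frac12\left(1+\frac{\ln|b|}{\ln|\tilde b|}\right)<1 .
\]
\end{thm}

The map goes from the more dissipative pair to the less dissipative one. This is the direction estimated in the proof of \cite[Theorem 8.2]{Y1}.

\begin{proof}
The conjugacy respects the subarcs on which the two maps of a pair act, so it sends the endpoint $\tilde v$ to $v$. It therefore matches their forward orbits. Apply Proposition \ref{pair} to both pairs with $\beta=|\tilde b|$. The integer $n$ is the same for both, and the two points defining $d_k$ lie on the orbit of $v$. Hence $d_k\le C\tilde d_k^{\,\kappa}$, and so
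\[
|b\,\tilde b|^N\le|\tilde b|^{2\kappa N}e^{o(N)} .
\]
Take logarithms, divide by $N$, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of the Non-rigidity Theorem]
Write $H=H_\nu$ and $\partial\mathcal D=\partial\mathcal D_\nu$. The numbers $\Lip(H^{-m}|_{\partial\mathcal D})$ are submultiplicative, so the limit in \eqref{eq:lip} exists. It is invariant under bi-Lipschitz conjugacy. It therefore suffices to prove \eqref{eq:lip}.

For the pair $(H^2,H)$, we have $pB_k=H^{q_{2k+1}}$ and $pA_k=H^M$ with $M=q_{2k+2}$. By \eqref{eq:weyl}, $|b|^N=|\nu|^Me^{o(M)}$. Proposition \ref{pair} with $\beta=|b|$ gives
\[
\Lip(H^{-M}|_{\partial\mathcal D})\ge|v'-v|/d_k\ge|\nu|^{-M}e^{o(M)} .
\]
So the limit is at least $1/|\nu|$.

For the opposite inequality, we first bound $DH^m$. Choose $K\ge1$ bounding $\|DA_k\|$ and $\|DB_k\|$ for all $k$, and fix $k$. The words $pA_n$ with $n\geq k$ are words in $pA_k$ and $pB_k$, and each is an initial subword of the next. They thus cut the forward orbit of $v$ into blocks of lengths $q_{2k+2}$ and $q_{2k+1}$. On each block, the corresponding iterate of $H$ is conjugate by $\Phi_0^k$ to $A_k$ or $B_k$. An arbitrary orbit segment consists of complete blocks and at most two incomplete ones, so
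\[
\|DH^m\|\le C_kK^{m/q_{2k+1}}
\]
at every point of this orbit. By Theorem \ref{circle} the orbit is dense in $\partial\mathcal D$, so the bound holds on all of $\partial\mathcal D$. As $k$ is arbitrary, $\sup_{\partial\mathcal D}\|DH^m\|\le e^{o(m)}$. An invertible $2\times2$ matrix $Q$ satisfies $\|Q^{-1}\|=\|Q\|/|\det Q|$ in the Euclidean norm. Hence $\sup_{\partial\mathcal D}\|DH^{-m}\|\le|\nu|^{-m}e^{o(m)}$.

Given $\Lambda>1/|\nu|$, choose $m$ with $\|DH^{-m}\|<\Lambda^m$ on $\partial\mathcal D$. There is then $s>0$ such that $H^{-m}$ multiplies distances less than $s$ in $\partial\mathcal D$ by at most $\Lambda^m$. By Theorem \ref{circle}, the iterates of $H|_{\partial\mathcal D}$ are equicontinuous. So for some $s'>0$, two points at distance less than $s'$ remain at distance less than $s$ under all iterates. For such points, $H^{-mi}$ multiplies the distance by at most $\Lambda^{mi}$. For any other two points, it multiplies the distance by at most $\diam(\partial\mathcal D)/s'$. Letting $i\to\infty$ shows that the limit is at most $\Lambda$.
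\end{proof}

\section{Pairs with Winding Jacobian}\label{sec:winding}

This section is not needed for the results above. It shows why the second assertion of Theorem \ref{universality} requires a hypothesis on the Jacobians. For non-degenerate $\Sigma$, let $\var\Sigma$ be the increment of $\tau$ across $I$ plus its increment across $J$.

\begin{prop}\label{obstruction}
Let $\Sigma\in W^s$ be non-degenerate. Suppose that for some non-zero constants $C_n$, uniformly on $\Gamma$,
\[
b_n(x,y)=\xi_n(x)+C_n\,\alpha(x)\,y\,(1+o(1)).
\]
Then $\var\Sigma=0$.
\end{prop}

\begin{proof}
By \eqref{eq:weyl}, for large $n$ there are holomorphic branches $G_n$ of $\log\Jac pA_n\circ\Phi_0^n$ on $\Omega$, and $K_n$ of $\log\Jac pB_n\circ\Phi_0^n$ on $\Gamma$. Up to additive constants,
\begin{align}
G_{n+1}&=G_n\circ\Phi_n+G_n\circ P_n+K_n\circ A_n\circ P_n,\label{eq:G}\\
K_{n+1}&=G_n\circ\Phi_n+K_n\circ P_n.\label{eq:K}
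\end{align}
By the hypothesis, Cauchy's estimate and \eqref{eq:universal}, the oscillation of $K_n$ tends to $0$ on compact subsets of $\Gamma$. By \eqref{eq:K}, the oscillation of $G_n$ tends to $0$ on a small ball $D\Subset\Phi_*(\Gamma)$.

Let $S\subset\Omega$ be a compact set containing all $\Phi_n(\Omega)$ and $P_n(\Omega)$. There is $C$ such that every holomorphic $G$ on $\Omega$ satisfies
\[
\osc_SG\le\tfrac14\osc_\Omega G+C\osc_DG .
\]
Otherwise, Montel's theorem would produce a function constant on $D$ but not on $S$. Now \eqref{eq:G} gives $\osc_\Omega G_{n+1}\le\frac12\osc_\Omega G_n+o(1)$. Hence $\osc_\Omega G_n\to0$, and then $\osc_\Gamma K_n\to0$ by \eqref{eq:K}.

The iterates of $I_n$ and $J_n$ tile $I\cup J$. So $\var\Sigma$ is the increment of $\log\Jac pA_n$ along $h(J_n)$ plus that of $\log\Jac pB_n$ along $h(I_n)$. Both tend to $0$.
\end{proof}

To obtain a pair with $\var\Sigma\ne0$, let $p$ be the Siegel fixed point of $f_*$, and set
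\[
F(x,y):=\big(x^2+c-\varepsilon(x-p)y,\ x\big),\qquad \Jac F=\varepsilon(x-p).
\]
By Theorem \ref{background}(iii), for small $\varepsilon$ there is $c=c(\varepsilon)$, tending to $c_0$, such that the rescaled pair $\Sigma=(F^2,F)$ lies in $W^s$. The arcs $h(J)$, $F(h(J))$ and $h(I)$ join to form a loop. For $\varepsilon=0$, its $x$-coordinate runs once around the Siegel disk of $f_*$. The loop depends continuously on $\varepsilon$, since the pieces of each level do and they shrink uniformly. Thus for small $\varepsilon\ne0$, its $x$-coordinate avoids $p$ and winds once around it, and $\var\Sigma=\pm2\pi i$.

On the arc, $|\Jac A|\asymp|\varepsilon|^2$ and $|\Jac B|\asymp|\varepsilon|$, so $\Sigma$ satisfies the hypotheses of \cite[Theorem 7.3]{Y1}. Applied to a H\'enon map, that theorem forces its universal function to be a constant multiple of $\alpha$. By Proposition \ref{obstruction}, its conclusion then fails for $\Sigma$. The step that breaks down is the distortion lemma \cite[Lemma 7.1]{Y1}. The corresponding estimate in \cite{dCLM} uses the fact that the pieces of level $n$ have small total diameter, and pieces that cover an arc do not.

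\end{document}
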